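# Heavy quark contributions to the anomalous magnetic moment of the muon: logarithmic moments and a leading-order sea-quark term

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the explicit perturbative QCD formula for the heavy quark vacuum polarisation contribution to $a_\mu$ in two ways. First, a linear sum rule with a proven remainder bound fixes its non-singlet coefficients through $\mathcal O(\alpha_s^3m_\mu^6/\hat m_q^6)$. The coefficient given in that formula as $-15\pm28-(1\mp1)n_l$ becomes $0.105+0.778\,n_l$. The estimated error which such coefficients induce in $a_\mu^c$ falls to $10^{-16}$, from $8\times10^{-14}$ in the most recent analysis. Second, we show that the full effect of a heavy quark is not proportional to its squared charge, even at leading order. Its loops inside the light-quark correlator start at $\mathcal O(\alpha_s^2)$, but their logarithms sum to a term of $\mathcal O(\alpha_s^0)$. As $\hat m_q\to\infty$ this replaces $Q_q^2$ by $Q_q^2+\kappa$, with a rational number $\kappa$. We give $\kappa$ and the $\alpha_s\ln\alpha_s$ correction in closed form.

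## 1 Introduction

Erler and Luo expressed the vacuum polarisation contribution of a heavy quark, $a_\mu^q$, through its $\overline{\rm MS}$ mass and the strong coupling [1]. Kennedy, Erler and Spiesberger carried this formula to $\mathcal O(\alpha_s^3)$ [2]. Two gaps remained.

The first concerns the logarithmic moments of the spectral function. In Ref. [2] these gave an $\mathcal O(\alpha_s^2m_\mu^4)$ coefficient of undetermined sign, and three further coefficients were left unknown. Beltran, Masjuan and Rivera have since estimated the logarithmic moments by reconstructing the spectral function [3]. We obtain them as fixed linear combinations of published expansion coefficients, with an explicit remainder.

The second gap is at leading power. A heavy quark also runs in loops inside the light-quark correlator. This effect is known at $\mathcal O(\alpha_s^2)$ [4] and $\mathcal O(\alpha_s^3)$ [5]. Ref. [1] included its lowest order above 1.8 GeV as part of the light-quark contribution, and Ref. [2] does not contain it. We sum its leading logarithms and find that the suppression by $\alpha_s^2$ disappears. To our knowledge this has not been noticed before.

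Both results concern the formula itself. They do not reduce the errors from $\hat m_q$, $\alpha_s$ and the $\mathcal O(\alpha_s^4)$ term, which still dominate the numerical values.

The derivations are in Section 2 and the resulting formulae in Section 3. Section 4 tests them against the literature, Section 5 treats the electron, and Section 6 concludes.

## 2 Method

### 2.1 Outline of heavy quark contributions

With $R=12\pi\,{\rm Im}\,\Pi$, the leading hadronic contribution is

$$
a_\mu^{\rm had}=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\int\frac{ds}{s^2}\hat K(s)R(s)
=4\alpha^2\int_0^1d\xi\,(1-\xi)\Big[\Pi(0)-\Pi\Big(-\frac{m_\mu^2\xi^2}{1-\xi}\Big)\Big].\tag{1}
$$

The kernel has the standard expansion

$$
\hat K=1+\frac{m_\mu^2}{s}\Big(\frac{25}4+3\ln\frac{m_\mu^2}s\Big)+\frac{m_\mu^4}{s^2}\Big(\frac{291}{10}+18\ln\frac{m_\mu^2}s\Big)+\dots\tag{2}
$$

We distinguish two quantities. As in Refs. [1–3], $a_\mu^q$ is the part of Eq. (1) in which both photons couple to the heavy quark. The full effect $\Delta a_\mu$ is the change in Eq. (1) when the heavy quark is added to QCD with $n_l$ light flavours. In this comparison the hadron masses which set the scale and the light-quark masses are held fixed. We take $n_l=3,4,5$ and write

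$$
\hat m_q=\hat m_q(\hat m_q),\qquad a_s=\frac{\alpha_s(\hat m_q)}\pi,\qquad x=\frac{m_\mu^2}{4\hat m_q^2},\qquad \ell=\ln\frac{m_\mu^2}{\hat m_q^2}.
$$

Define the non-singlet moments for complex $\nu$ by $\int ds\,s^{-\nu-1}R_q=\frac94Q_q^2(4\hat m_q^2)^{-\nu}\bar C(\nu)$. A factor $\ln(4\hat m_q^2/s)$ in the integrand turns $\bar C$ into its derivative $\bar C'$. Hence

$$
a_\mu^q=\frac{\alpha^2Q_q^2}{4\pi^2}\Big[x\,\bar C(1)+x^2\big(3\ell\,\bar C(2)+A_2\big)+x^3\big(18\ell\,\bar C(3)+A_3\big)+\mathcal O(x^4\ell)\Big],\tag{3}
$$

$$
A_2=\Big(\frac{25}4-3\ln4\Big)\bar C(2)+3\bar C'(2),\qquad
A_3=\Big(\frac{291}{10}-18\ln4\Big)\bar C(3)+18\bar C'(3).\tag{4}
$$

The integer moments are known [6], so only the two derivatives are needed.

### 2.2 A sum rule for the logarithmic moments

We use the same input as the Padé reconstructions [7–9], but work with the Mellin transform, as in Ref. [10]. The estimate of the remainder follows the classical treatment of Müntz approximation by Blaschke products.

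Let $M$ be the pole mass, $z=q^2/4M^2$ and $y=4M^2/s$. Write $\Pi_q=\frac{3Q_q^2}{16\pi^2}\sum_ka_s(M)^kP^{(k)}(z)$, with $n_l+1$ active flavours. At each order $k\le3$, suppressing the index,

$$
P(z)=\int_0^1dy\,\frac{z\,\rho(y)}{1-zy}=\sum_{i\ge1}C(i)z^i,\qquad C(\nu)=\int_0^1dy\,y^{\nu-1}\rho(y).
$$

Refs. [8, 9] list the low moments and the coefficients of the high-energy and threshold expansions,

$$
P=\sum_{j=0}^2\sum_{l}D_{jl}\frac{\ln^l(-4z)}{z^j}+\dots,\tag{5}
$$

$$
P=\frac{T_1}{1-z}+\frac{T_2+T_3\ln(1-z)}{\sqrt{1-z}}+T_4\ln^2(1-z)+T_5\ln^3(1-z)+\mathcal O(\ln(1-z)).\tag{6}
$$

Eq. (5) determines $C$ near $\nu=0,-1,-2$. To see this, move the contour to the left in

$$
P(z)=-\frac1{2\pi {\rm i}}\int_{{\rm Re}\,\nu=1/2}d\nu\,\frac{\pi}{\sin\pi\nu}(-z)^\nu C(\nu)
$$

and compare the residues with Eq. (5). The result is

$$
C(\epsilon-j)=-4^\epsilon\,\frac{\sin\pi\epsilon}{\pi\epsilon}\sum_l\frac{l!\,D_{jl}}{\epsilon^l}+\mathcal O(\epsilon).\tag{7}
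$$

For $n=2,3$ we now define

$$
B(\nu)=\prod_{i=-1}^4\frac{\nu-i}{\nu+i+4},\qquad
S_n[f]=B'(n)\sum_{i=-2}^4\operatorname*{Res}_{\nu=i}\frac{f(\nu)}{(\nu-n)B(\nu)},\tag{8}
$$

so that $B'(2)=1/12600$ and $B'(3)=-1/13860$. We evaluate $S_n[C]$ in two ways.

Taking the residues directly and using Eq. (7) gives

$$
S_n[C]=C'(n)-\sum_{i=1}^4w_iC(i)-\sum_{j,l}\varphi_j^{(l)}(0)D_{jl},
$$

where $\varphi_j^{(l)}$ is the $l$-th derivative and

$$
w_{i\ne n}=\frac{B'(n)}{(n-i)B'(i)},\qquad w_n=\frac{B''(n)}{2B'(n)},\qquad
\varphi_j(\epsilon)=\frac{B'(n)\,4^\epsilon\sin\pi\epsilon}{\pi(\epsilon-j-n)B(\epsilon-j)}.\tag{9}
$$

Since $\varphi_2(0)=0$, the constant $D_{20}$ is not needed.

For the second evaluation we split $\rho=\rho_\infty+\rho_{\rm th}+\rho_{\rm rem}$.

**High-energy part.** Let $\rho_\infty$ be the discontinuity of the terms shown in Eq. (5). Its Mellin transform is a sum of poles at $\nu=0,-1,-2$. The function in Eq. (8) is then rational, falls at least as $\nu^{-2}$, and has all its poles among the points summed over. Its residues therefore add up to zero. The same holds for $y^3$ times any polynomial of degree at most five, because the zeros of $1/B$ cancel the poles at $\nu=-3,\dots,-8$.

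**Threshold part.** Let

$$
\rho_{\rm th}=T_1\delta(1-y)+y^3\Big[\frac{T_2+T_3\ln(1-y)}{\pi\sqrt{1-y}}-2T_4\ln(1-y)-3T_5\ln^2(1-y)\Big],
$$

which reproduces the unbounded part of the discontinuity of Eq. (6). With $N=\nu+3$ and harmonic sums $H_N$, $H_N^{(2)}$, the Mellin transforms multiplying $T_1,\dots,T_5$ are

$$
f_1=1,\quad f_2=\frac{\Gamma(N)}{\sqrt\pi\,\Gamma(N+\frac12)},\quad f_3=f_2\big[\psi(\tfrac12)-\psi(N+\tfrac12)\big],\quad f_4=\frac{2H_N}N,\quad f_5=-3\frac{H_N^2+H_N^{(2)}}N.
$$

Each contributes $\tau_r=S_n[f_r]=f_r'(n)-\sum_{i=-1}^4w_if_r(i)$.

**Remainder.** The function $\rho_{\rm rem}$ is bounded at threshold and vanishes as $y^3$ times logarithms at $y=0$. Therefore

$$
\eta^2=\min_{\deg U\le5}\int_0^1\frac{dy}{y^5}\big[\rho_{\rm rem}(y)-y^3U(y)\big]^2\tag{10}
$$

is finite. Let $f$ be the Mellin transform of the bracket for the minimising polynomial $U$. It is analytic for ${\rm Re}\,\nu>-3$, and Plancherel's theorem gives $\int\frac{d\sigma}{2\pi}|f(-2+{\rm i}\sigma)|^2=\eta^2$. Closing the contour to the right shows that

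$$
S_n[f]=-B'(n)\int\frac{d\sigma}{2\pi}\,\frac{f(\nu)}{(\nu-n)B(\nu)}\Big|_{\nu=-2+{\rm i}\sigma}.
$$

On this line $|B|=1$ and $\int\frac{d\sigma}{2\pi}|\nu-n|^{-2}=1/(2n+4)$, so the Cauchy–Schwarz inequality bounds $S_n[f]$.

Equating the two evaluations gives the sum rule

$$
C'(n)=\sum_{i=1}^4w_iC(i)+\sum_{j,l}\varphi_j^{(l)}(0)D_{jl}+\sum_{r=1}^5\tau_rT_r+\varepsilon_n,\qquad
|\varepsilon_n|\le\frac{|B'(n)|}{\sqrt{2n+4}}\,\eta.\tag{11}
$$

Numerically, $|\varepsilon_2|\le2.9\times10^{-5}\eta$ and $|\varepsilon_3|\le2.3\times10^{-5}\eta$. The weights do not depend on $k$ or $n_l$ and are listed in Table 1.

| Input | Weight, $n=2$ | Weight, $n=3$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| $C(1)$ | −2/5 | 2/11 | 0.631106 | 6.956487 |
| $C(2)$ | −1291/2520 | −10/11 | 0.616294 | 7.247804 |
| $C(3)$ | 11/10 | 9613/27720 | 0.565960 | 7.318551 |
| $C(4)$ | −11/50 | 2/5 | 0.520623 | 7.27751(21) |
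| $D_{00}$ | −1/30 | 2/99 | −0.58570 | −6.17177 |
| $D_{01}$ | −0.1395828 | 0.0812287 | −0.038617 | −0.069878 |
| $D_{02}$ | −0.5547117 | 0.3057457 | 0.026385 | 0.121085 |
| $D_{03}$ | −2.0982170 | 1.0731090 | 0 | −0.0366469 |
| $D_{10}$ | 1/900 | −1/1320 | −0.18723 | −4.33306 |
| $D_{11}$ | 0.0062176 | −0.0041761 | −0.48867 | −3.75665 |
| $D_{12}$ | 0.0323180 | −0.0212969 | 0.15515 | 2.11728 |
| $D_{13}$ | 0.1563000 | −0.1005058 | 0 | −0.318916 |
| $D_{21}$ | −1/50400 | 1/69300 | −0.35308 | −5.1301 |
| $D_{22}$ | −0.0002594 | 0.0001872 | −0.07810 | 0.3182 |
| $D_{23}$ | −0.0023509 | 0.0016806 | 0.03852 | 0.40150 |
| $D_{24}$ | −0.0175205 | 0.0123769 | 0 | −0.078651 |
| $T_1$ | 1/12600 | −1/13860 | 0 | 2.63641 |
| $T_2$ | $3.73\times10^{-6}$ | $-3.36\times10^{-6}$ | 1.72257 | −25.2331 |
| $T_3$ | $-2.888\times10^{-5}$ | $2.607\times10^{-5}$ | 0 | −7.7516 |
| $T_4$ | $3.48\times10^{-6}$ | $-3.11\times10^{-6}$ | 0.28125 | 1.4283 |
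| $T_5$ | $-5.18\times10^{-5}$ | $4.64\times10^{-5}$ | 0 | −0.421875 |

*Table 1: The weights in Eq. (11). The last two columns give the input for $n_l=3$ from Refs. [8, 9], in units of $16\pi^2/3$.*

We convert to the $\overline{\rm MS}$ mass with $\delta=\ln(M^2/\hat m_q^2)$. Since $\bar C(\nu)=e^{-\nu\delta}\sum_ka_s(M)^kC^{(k)}(\nu)$,

$$
\bar C'(n)=-\delta\,\bar C(n)+e^{-n\delta}\sum_ka_s(M)^k\,C^{(k)\prime}(n).\tag{12}
$$

This is expanded in $a_s$ using $a_s(M)=a_s-\frac{62-4n_l}9a_s^3$ and the three-loop mass relation [11],

$$
\delta=\tfrac83a_s+(25.10901-2.082734\,n_l)a_s^2+(346.9211-50.53329\,n_l+1.305382\,n_l^2)a_s^3.
$$

### 2.3 The heavy quark in the sea

We now compute $\Delta a_\mu$ at order $1/\hat m_q^2$. The mechanism is operator mixing which costs no power of $\alpha_s$, so that each step gains a logarithm of size $1/\alpha_s$. One such step is familiar from $K\to\pi e^+e^-$ [12], and a related enhancement occurs for lattice artefacts [13]. Here there are two steps.

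**Matching.** We treat the photon as an external field coupled through $A_\mu J^\mu$, and set $V^\nu=\partial_\mu F^{\mu\nu}$. Integrating out the heavy quark at one loop gives the Uehling term and its gluonic partner,

$$
\mathcal L_6=-\frac1{120\pi^2\hat m_q^2}\Big[3Q_q^2V^2+\frac{g^2}2(D^\mu G^a_{\mu\nu})^2\Big]+(G^3\text{ term}).
$$

The gluon equation of motion turns the second term into four-quark operators. With colour indices $i,j$, and sums over light flavours and chiralities $\chi$, these are

$$
\begin{aligned}
O_1&=(\bar q_i\gamma_\mu q_i)_\chi(\bar q'_j\gamma^\mu q'_j)_\chi,&O_2&=(\bar q_i\gamma_\mu q_j)_\chi(\bar q'_j\gamma^\mu q'_i)_\chi,\\
O_3&=(\bar q_i\gamma_\mu q_i)_\chi(\bar q'_j\gamma^\mu q'_j)_{-\chi},&O_4&=(\bar q_i\gamma_\mu q_j)_\chi(\bar q'_j\gamma^\mu q'_i)_{-\chi}.
\end{aligned}
$$

The square of the colour current is $\frac12\sum p_iO_i$, where $p=(-\frac13,1,-\frac13,1)$. At a scale $\mu$, with $t=\ln(\hat m_q^2/\mu^2)$, we write

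$$
\hat m_q^2\mathcal L_6=\sum_{i=1}^4c_iO_i+V_\nu\sum_lr_l\,\bar q_l\gamma^\nu q_l-\frac{E}{40\pi^2}V^2+\dots\tag{13}
$$

The leading initial values are

$$
c(0)=-\frac{\pi^2a_s^2}{30}\,p,\qquad r_l(0)=0,\qquad E(0)=Q_q^2.\tag{14}
$$

The last term of Eq. (13) adds $Eq^2/(20\pi^2\hat m_q^2)$ to $\Pi$. By Eq. (1) it adds $\alpha^2m_\mu^2E/(15\pi^2\hat m_q^2)$ to $a_\mu$.

The omitted operators do not matter at our accuracy. The operator $g^3G^3$ does not mix into the $O_i$ at one loop, and its coefficient falls at least as $[a_s/a_s(\mu)]^2$ [14]. Operators containing light-quark masses either redefine the QCD parameters or are dipoles with coefficients of at most $\mathcal O(a_s)$. They cannot mix into the mass-independent operators.

**Evolution.** The row vector $c$ obeys

$$
\frac{dc}{dt}=-\frac{a_s(\mu)}8\,c\,\gamma,\qquad \gamma=\gamma_0+v\,p,\qquad
\gamma_0=\begin{pmatrix}-2&6&0&0\\6&-2&0&0\\0&0&2&-6\\0&0&0&-16\end{pmatrix},\qquad v=\frac43\begin{pmatrix}1\\n_l\\0\\n_l\end{pmatrix}.\tag{15}
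$$

This is the one-loop matrix of the QCD penguin operators [15] with the terms proportional to $n_l$ doubled, because either current can now be closed into a loop.

The remaining equations follow from the one-loop vacuum polarisation. In an interval $dt$, a quark of given colour and chirality acquires the induced current $Q_lV^\nu dt/(24\pi^2)$. Closing either current of $O_1,\dots,O_4$ gives the colour factors $(3,1,3,1)$ and a sum over charges. Closing either current after a Fierz rearrangement gives $(1,3,0,0)$ and the charge of the external quark. With $\Sigma_1=\sum_lQ_l$ and $\Sigma_2=\sum_lQ_l^2$ we find

$$
\frac{dr_l}{dt}=\frac{Q_l(c_1+3c_2)+\Sigma_1(3c_1+c_2+3c_3+c_4)}{12\pi^2}.\tag{16}
$$

The vector currents are conserved, so $r_l$ has no anomalous dimension of its own. Closing the current which multiplies $r_l$ gives

$$
\frac{dE}{dt}=-10\,\big[1+a_s(\mu)+\dots\big]\sum_lQ_lr_l.\tag{17}
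$$

The bracket is the usual QCD correction to the logarithm in the massless vector correlator.

**Solution.** Let $\beta_0=(11-\frac23n_l)/4$ and $\beta_1=(102-\frac{38}3n_l)/16$, and define

$$
b=8\beta_0,\qquad\hat\gamma=\frac\gamma b,\qquad u=\frac{a_s}{a_s(\mu)},\qquad h=\Sigma_2(1,3,0,0)^T+\Sigma_1^2(3,1,3,1)^T.
$$

At leading-logarithmic accuracy $u=1-\beta_0a_st$ and $c(t)=c(0)u^{\hat\gamma}$. Eqs. (14)–(17) then combine into

$$
\frac{d^2E}{dt^2}=\frac{a_s^2}{36}\,p\,u^{\hat\gamma}h.
$$

Integrating twice with $dt=-du/(\beta_0a_s)$ cancels the factor $a_s^2$:

$$
E=Q_q^2+\frac1{36\beta_0^2}\;p\left[\frac1{2+\hat\gamma}-\frac u{1+\hat\gamma}+\frac{u^{2+\hat\gamma}}{(1+\hat\gamma)(2+\hat\gamma)}\right]h.\tag{18}
$$

To evaluate the inverse matrices we decompose

$$
p=\tfrac13(1,1,0,0)-\tfrac23(1,-1,0,0)-\tfrac13(0,0,1,-\tfrac13)+\tfrac89(0,0,0,1).
$$

These are left eigenvectors of $\gamma_0$ with eigenvalues $4,-8,2,-16$. Since $\gamma-\gamma_0$ has rank one,

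$$
\Phi(\omega)\equiv p(\omega+\gamma)^{-1}h=\frac{p(\omega+\gamma_0)^{-1}h}{1+p(\omega+\gamma_0)^{-1}v}=\frac{X(\omega)}{Y(\omega)},\tag{19}
$$

$$
\begin{aligned}
X&=\frac43\Big[\frac{\Sigma_2+\Sigma_1^2}{\omega+4}+\frac{\Sigma_2-\Sigma_1^2}{\omega-8}\Big]+\frac{8\Sigma_1^2}9\Big[\frac1{\omega-16}-\frac1{\omega+2}\Big],\\
Y&=1+\frac{4(n_l+1)}{9(\omega+4)}+\frac{8(n_l-1)}{9(\omega-8)}+\frac{4n_l}{27(\omega+2)}+\frac{32n_l}{27(\omega-16)}.
\end{aligned}
$$

The eigenvalues of $-\gamma$ are the zeros of $Y$. All residues of $Y$ are positive, so its four zeros are real and simple, and the largest lies between 8 and 16. For $n_l=3,4$ we have $b>16$. For $n_l=5$ we have $8<b<16$ and $Y(b)<0$, with $Y$ decreasing on that interval. In every case all zeros lie below $b$, so

$$
\hat\gamma_{\min}>-1.\tag{20}
$$

**The heavy mass limit.** We fix $\mu$ somewhat above the hadronic scale and let $\hat m_q\to\infty$, so that $u=\mathcal O(a_s)$. The matrix elements at $\mu$ do not depend on $\hat m_q$. Their integrals in Eq. (1) converge, because the weight falls as $dQ^2/Q^6$ at large spacelike momentum $Q$, while they grow only as $Q^2$ times logarithms.

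Their coefficients are $r_l=\mathcal O(a_s)$ and $c_i=\mathcal O(a_s^{2+\hat\gamma_{\min}})$, and the latter is smaller by Eq. (20). Retuning the QCD parameters to the hadron masses involves the same operator coefficients. All long-distance effects are thus of relative order $a_s$ at most, and the limit is given by the $u$-independent part of Eq. (18).

It remains to bound the higher orders in the matching, mixing and running. Each supplies a factor $a_s$ or $a_s(\mu)=a_s/u$. At leading order

$$
\frac{dE}{dt}=\frac29a_s\Phi(b)+\mathcal O\big(a_su^{1+\hat\gamma_{\min}}\big).
$$

The first corrections to $r_l$ are of the form $a_s^2$ or $a_s^2u^{\hat\gamma}$, possibly times $\ln u$. So is the product of the second term above with $a_s/u$. By Eq. (20) these are integrable at $u=0$, and they change $E$ by $\mathcal O(a_s)$. Further factors of $a_s/u$ give terms which also vanish at least this fast.

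The only exception is the constant term multiplied by $a_s/u$, which produces a logarithm. Eq. (17) and two-loop running determine it:

$$
\int_0^tdt'\,[1+a_s(\mu')]=\frac1{\beta_0a_s}+\frac{\beta_0-\beta_1}{\beta_0^2}\ln\frac1{a_s}+\mathcal O(1).\tag{21}
$$

## 3 Results

Eqs. (18)–(21) give the full effect of a heavy quark as $\hat m_q\to\infty$:

$$
\boxed{\;\Delta a_\mu=\frac{\alpha^2m_\mu^2}{15\pi^2\hat m_q^2}\Big[Q_q^2+\kappa+\lambda\,a_s\ln\frac1{a_s}+\mathcal O(a_s)\Big],\qquad
\kappa=\frac{16\,\Phi(2b)}{9b},\qquad\lambda=\frac{2(\beta_0-\beta_1)}{9\beta_0^2}\Phi(b).\;}\tag{22}
$$

The first term is the leading term of Refs. [1, 2]. For $n_l=3$ we have $b=18$, $X(36)=17/315$ and $Y(36)=1553/1197$, so $\kappa=2584/628965$. All three cases are given in Table 2.

| Quark | $n_l$ | $\Sigma_2$ | $\Sigma_1^2$ | $\kappa$ | $\kappa/Q_q^2$ | $\lambda$ |
|---|---|---|---|---|---|---|
| Charm | 3 | 2/3 | 0 | 0.004108 | 0.92% | −0.00325 |
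| Bottom | 4 | 10/9 | 4/9 | 0.007496 | 6.75% | −0.00521 |
| Top | 5 | 11/9 | 1/9 | 0.008403 | 1.89% | 0.00059 |

*Table 2: The coefficients in Eq. (22).*

The $\mathcal O(a_s)$ term contains the light-quark correlator at hadronic momenta, multiplied by $r_l$. Eq. (22) therefore displays every order of $\Delta a_\mu$ that is purely perturbative. It is an asymptotic statement, and at the physical quark masses the $\mathcal O(a_s)$ term need not be smaller than $\kappa$. Data for $R$ already contain the sea effect, so it must not be added to a dispersive evaluation.

We turn to $a_\mu^q$ in Eq. (3). The integer moments are [6]

$$
\begin{aligned}
\bar C(1)&=\tfrac{16}{15}+\tfrac{3104}{1215}a_s+(0.50988+0.66227n_l)a_s^2+(1.87882-2.79472n_l+0.09610n_l^2)a_s^3,\\
\bar C(2)&=\tfrac{16}{35}+\tfrac{15728}{14175}a_s+(1.41227+0.45491n_l)a_s^2+(-6.23488+0.96156n_l-0.01594n_l^2)a_s^3,\\
\bar C(3)&=\tfrac{256}{945}+0.51939a_s+(0.35222+0.42886n_l)a_s^2+(-8.30971+1.94219n_l-0.03959n_l^2)a_s^3.
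\end{aligned}
$$

Ref. [2] prints 2.79492 in place of 2.79472. Eq. (11) gives the logarithmic moments in Table 3.

| $n$ | $k=0$ | $k=1$ | $k=2$ | $k=3$, for $n_l=3,4,5$ |
|---|---|---|---|---|
| 2 | −0.289259 | −1.161837 | $-3.12068+0.19516\,n_l$ | 8.955, 14.122, 18.899 |
| 3 | −0.118738 | −0.641338 | $-3.08457+0.16865\,n_l$ | −0.130, 3.663, 7.201 |

*Table 3: Central values of $C^{(k)\prime}(n)$ in the pole scheme.*

Eqs. (4) and (12) then yield

$$
\boxed{\;\begin{aligned}
A_2&=\tfrac{108}{1225}-0.1943\,a_s+(0.105+0.7784\,n_l)\,a_s^2+A_2^{(3)}a_s^3,\\
A_3&=-\tfrac{33536}{33075}-5.2953\,a_s+(-16.474+1.6157\,n_l)\,a_s^2+A_3^{(3)}a_s^3.
\end{aligned}\;}\tag{23}
$$

The coefficients $A_n^{(k)}$ of $a_s^k$ are listed with their errors in Table 4.

| $n_l$ | $A_2^{(2)}$ | $A_2^{(3)}$ | $A_3^{(2)}$ | $A_3^{(3)}$ |
|---|---|---|---|---|
| 3 | 2.440(1) | −0.84(2) | −11.627(5) | −17.0(2) |
| 4 | 3.219(1) | 4.74(2) | −10.011(5) | −1.2(2) |
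| 5 | 3.997(1) | 10.04(2) | −8.396(5) | 13.7(2) |

*Table 4: The coefficients in Eq. (23). The last three columns supply the terms labelled $A^0_{32}$, $A^0_{23}$ and $A^0_{33}$ in Ref. [2].*

The errors are the linear sum of two parts. One is the error on $C^{(3)}(4)$ quoted in Ref. [9], which we retain although that moment has since been computed exactly [16]. The other is the bound in Eq. (11), evaluated with $\eta^{(2)}=10$ and $\eta^{(3)}=100$. The bound is proven, but these two values of $\eta$ are estimates. They are tested in Section 4.

The singlet diagrams, in which two heavy loops exchange three gluons, are absent from Ref. [2]. At leading power they follow from QED. The first singlet moment of Ref. [17] evaluates to 0.06598, in a normalisation in which the one-loop moment is $4/15$. The colour factor is $d^{abc}d^{abc}/(16N_c)=5/18$. These diagrams therefore add $0.0733\,a_s^3$ to $\bar C(1)$.

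We evaluate Eq. (3) with the inputs of Ref. [2]: $\hat m_c=1.273$ GeV, $\hat m_b=4.180$ GeV, $\alpha_s(\hat m_c)=0.396$ and $\alpha_s(\hat m_b)=0.2267$. In units of $10^{-10}$,

$$
\begin{aligned}
a_\mu^c&=14.6308-0.1666-0.0010+0.0015=14.465,\\
a_\mu^b&=0.30273-0.00046-0.00000+0.00001=0.3023.
\end{aligned}\tag{24}
$$

The four terms are the orders $x$, $x^2$, $x^3$ and the leading singlet contribution. The parametric errors remain $\pm0.21$ and $\pm0.0018$, as in Ref. [2].

## 4 Comparison

The sum rule can be tested at every order.

- At $k=0$, Eq. (11) gives $C'(2)=-0.2892585$. The exact transform $\sqrt\pi(\nu+1)\Gamma(\nu)/\Gamma(\nu+\frac52)$ gives $-0.2892586$.
- At $k=1$ it gives $A_2^{(1)}=-0.194297$. Integrating the exact spectral function gives $-0.194294$ [2].
- Setting $n=5$ and replacing $B'(n)$ by $B(5)$ turns Eq. (11) into a prediction of $C(5)$. For $k=2$ and $n_l=3$ we find 25.4070, and the known value is 25.4068 [8].
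- For $k=3$ and $n_l=3$ the same prediction is 378.689. The Padé value is $378.688(32)$ [9], though it is correlated with our input $C(4)$.

Our values of $\eta$ would allow deviations of 0.0016 and 0.016 in the last two tests, roughly ten times those found.

The coefficient error of $\pm28$ in Ref. [2] corresponds to $8\times10^{-13}$ in $a_\mu^c$. Ref. [3] attributes $8\times10^{-14}$ to its moment coefficients in its default perturbative evaluation (Table II there). Our Table 4 corresponds to $1\times10^{-16}$.

The totals in Eq. (24) agree with $14.46(13)$ and $0.3009(17)$ from Ref. [3], and with the lattice values $14.638(47)$ and $0.300(15)$ [18]. The first three of these have smaller total errors than Eq. (24).

The sea-quark evolution can be checked against three independent calculations. At $\mu^2=s$, Eq. (13) multiplies the cross-section of flavour $l$ by $1-2r_ls/(Q_l\hat m_q^2)$. Expanding Eqs. (15) and (16) gives the leading logarithms

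$$
\frac{\delta R}R=\frac2{135}\,a_s^2\,\frac s{\hat m_q^2}\Big[t-\frac{12n_l-11}{72}\,a_st^2+\dots\Big].\tag{25}
$$

1. The first term is the logarithm in the three-loop result $a_s^2\frac s{\hat m_q^2}\big(\frac{44}{675}+\frac2{135}t\big)$ of Ref. [4].
2. For $n_l=5$, with the coupling and mass taken at $\sqrt s$, the coefficient of $t^2$ becomes $-\frac2{135}\big(\frac{49}{72}+\frac{23}6-2\big)=-\frac{181}{4860}=-0.037243$. This is the four-loop value of Ref. [5].
3. The zeros of $Y$ give $1+\hat\gamma_{\min}=0.247$ for $n_l=3$ and $0.209$ for $n_l=4$. These are the exponents found for the same operators in the analysis of lattice artefacts [19].

The lowest order of Eq. (18) is $E-Q_q^2=\Sigma_2a_s^2t^2/27$. This is the double logarithm in the double-bubble term of Ref. [1]. For a cut $s>\mu^2$, that term reads at leading power, in our normalisation,

$$
\frac{\Sigma_2a_s^2}{27}\Big(t^2+\frac{44}5t+\frac{3503}{150}-\frac{\pi^2}3\Big).
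$$

It indicates the size of the sea effect at physical masses. For bottom loops in the $u,d,s$ correlator above 1.8 GeV it gives $0.011\times10^{-10}$, six times the parametric error of $a_\mu^b$. The difference between $a_\mu^b$ and the full effect of the bottom quark is thus already larger than the precision quoted for $a_\mu^b$.

## 5 $(g-2)_e$

The derivations use only that the lepton is much lighter than the heavy quark. Eqs. (3), (22) and (23) therefore hold for the electron with the same coefficients. The terms of order $x^2$ are then negligible, and the inputs above give $a_e^c=34.2\times10^{-15}$ and $a_e^b=0.708\times10^{-15}$, in agreement with Ref. [2]. The terms $\kappa$ and $\lambda$ are of leading power, so their relative size is the same as for the muon.

## 6 Conclusion

We have determined the non-singlet heavy quark formula through $\mathcal O(\alpha_s^3m_\mu^6/\hat m_q^6)$. The logarithmic moments follow from a single table of weights, with a remainder bounded in terms of one norm of the spectral function. The same weights apply to every flavour and at each of the four orders.

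We have also derived the limit of the full heavy quark effect. Its coefficient is $Q_q^2+\kappa$, so even an electrically neutral heavy quark would contribute at order $\alpha^2m_\mu^2/\hat m_q^2$ with no suppression by $\alpha_s$. A precise value of the sea term at the physical masses would require the next-to-leading evolution of Eq. (13) together with its hadronic matrix elements.
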